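# A short proof of local asymptotic mixed normality for stable Ornstein–Uhlenbeck regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Masuda proved that an Ornstein–Uhlenbeck regression driven by a symmetric stable process, and sampled at high frequency on a fixed interval, is locally asymptotically mixed normal (LAMN) in all its parameters and has an efficient likelihood root. We give a short, self-contained proof. The chain rule reduces the likelihood analysis to one fixed three-parameter family. Mixed normality then follows by deleting one innovation at a time, so no general limit theorem for likelihoods or martingales is needed. The same estimates give uniformity in the parameter and a stronger form of Masuda's theorem on Newton iterations.

## 1. The theorem

Fix $T>0$ and a non-random càdlàg function $X:[0,T]\to\mathbb R^q$ with $\int_0^TX_tX_t^\top dt$ positive definite. Let $J$ be a Lévy process with $Ee^{iuJ_t}=e^{-t|u|^\beta}$, independent of $Y_0$, and let
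$$Y_t=Y_0+\int_0^t(\mu\cdot X_s-\lambda Y_s)\,ds+\sigma J_t .$$
The parameter $\theta=(\lambda,\mu,\beta,\sigma)$ lies in an open set $\Theta\subset\mathbb R^{1+q}\times(0,2)\times(0,\infty)$. Put $p=q+3$. We observe $X$ and the values $Y_{t_j}$, where $t_j=jh$, $h=T/n$ and $0\le j\le n$.

Let $\phi_\beta$ be the density of $J_1$. Variation of constants and the formula $E\exp(i\int k\,dJ)=\exp(-\int|k|^\beta)$ give
$$Y_{t_j}=m_j(\theta)+c(\theta)\epsilon_j, \tag{1}$$
where $Y_0,\epsilon_1,\dots,\epsilon_n$ are independent and each $\epsilon_j$ has density $\phi_\beta$. In terms of $\xi=(\xi_0,\xi_1)=(h\lambda,h\mu)$,
$$
\begin{aligned}
m_j(\theta)&=e^{-\xi_0}Y_{t_{j-1}}+\xi_1\cdot\int_0^1e^{-\xi_0x}X_{t_j-hx}\,dx,\\
\log c(\theta)&=\log\sigma-\frac1\beta\log\frac1h+\frac1\beta\log\int_0^1e^{-\beta\xi_0x}\,dx .
\end{aligned}\tag{2}
$$
The log-likelihood given $Y_0$ is
$$\ell_n(\theta)=\sum_{j=1}^n\log\left[\frac1{c(\theta)}\,\phi_\beta\!\left(\frac{Y_{t_j}-m_j(\theta)}{c(\theta)}\right)\right].$$

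The norming matrix is $\varphi_n=n^{-1/2}\operatorname{diag}(h^{1/\beta-1}I_{1+q},\,\tilde\varphi_n)$, where the non-random $2\times2$ matrices $\tilde\varphi_n$ satisfy
$$\Phi_n:=\begin{pmatrix}1&0\\ \beta^{-2}\log(1/h)&\sigma^{-1}\end{pmatrix}\tilde\varphi_n\longrightarrow\Phi,\qquad\det\Phi\ne0. \tag{3}$$
The normalized score and observed information are
$$\Delta_n=\varphi_n^\top\partial_\theta\ell_n(\theta),\qquad \mathcal I_n=-\varphi_n^\top\partial_\theta^2\ell_n(\theta)\varphi_n .$$

Let $f=\partial_\beta\log\phi_\beta$ and $g=\partial_y\log\phi_\beta$. With $\epsilon$ a variable of density $\phi_\beta$, put
$$\psi(y)=\big(-g(y),\ f(y),\ -1-yg(y)\big)^\top,\qquad \Sigma=E[\psi(\epsilon)\psi(\epsilon)^\top].$$
The first component of $\psi$ is odd and the other two are even. Hence $\Sigma=\operatorname{diag}(\Sigma_1,\Sigma_2)$, with blocks of sizes 1 and 2. Define
$$\mathcal I=\operatorname{diag}\left(\frac{\Sigma_1}{\sigma^2T}\int_0^Tz_tz_t^\top dt,\ \ \Phi^\top\Sigma_2\Phi\right),\qquad z_t=\binom{-Y_t}{X_t}.$$
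Since $Ef(\epsilon)=0$, this is the information matrix of [13], where $\Phi$ is written $(\overline\varphi_{kl})$.

**Theorem 1** (Masuda [13, Theorem 2.1]). *For every $\theta\in\Theta$, the matrix $\mathcal I$ is almost surely positive definite, and the following hold under $P=P_\theta$.*

1. *For every bounded sequence $(v_n)\subset\mathbb R^p$,*
$$\ell_n(\theta+\varphi_nv_n)-\ell_n(\theta)=v_n\cdot\Delta_n-\tfrac12v_n^\top\mathcal I_nv_n+o_P(1).$$
*Moreover $(\Delta_n,\mathcal I_n)\Rightarrow(\mathcal I^{1/2}Z,\mathcal I)$, where $Z\sim N_p(0,I_p)$ is independent of $\mathcal I$.*

2. *With probability tending to one, $\ell_n$ has a local maximum point $\hat\theta_n$ such that*
$$\varphi_n^{-1}(\hat\theta_n-\theta)=\mathcal I_n^{-1}\Delta_n+o_P(1)\Rightarrow\mathcal I^{-1/2}Z .$$

## 2. Earlier work and what is new

Brouste and Masuda [3] treated the stable Lévy process with drift, where the information is non-random. They used the non-diagonal norming of Brouste and Fukasawa [2].

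The only proof of Theorem 1 known to me is the original one [13]. It writes out ten blocks of second derivatives and estimates them after removing the large jumps of $J$. It takes from [3] the convergence and nondegeneracy of the $(\beta,\sigma)$ block, and a continuity property of the norming. Both conclusions are then obtained from Sweeting's general theorems [15], which require estimates that are uniform in $\theta$.

Related results cover other models but do not contain Theorem 1. Clément, Gloter and Nguyen [6] prove LAMN for nonlinear equations with known index, using Malliavin calculus. Clément and Gloter [5] study joint estimation of drift, scale and index for locally stable equations. Kawamo and Masuda [11] prove LAMN for skewed noise with index above 1 and a constant regressor, through a comparison with an Euler quasi-likelihood.

The contribution here is the proof, which rests on two observations.

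* **The likelihood is one fixed function composed with nearly linear maps.** A single bound on these maps replaces the block-by-block calculation. Condition (3) simply normalizes the Jacobian of $(\beta,\log c)$, so no cancellation of divergent logarithms has to be checked.
* **One innovation moves the path much less than it moves the score.** The two effects have orders $n^{-1/\beta}$ and $n^{-1/2}$. A leave-one-out estimate turns this gap directly into joint mixed normality. It replaces Sweeting's theorems, and no stable central limit theorem takes their place.

The proof is in Section 3. It uses no result of [3] or [13] and removes no jumps. It also does not need the smoothness of $\varphi_n$ in $\theta$ assumed in [13]. The classical tail formula for $\phi_\beta$ is proved in the appendix. Section 4 adds uniformity and Newton iterations, and is not needed for Theorem 1.

Several ingredients have precedents. Viewing a time series as a location–scale family with predictable parameters is standard [7]. The telescoping exponential in Lemma 3 comes from proofs of the martingale central limit theorem [4]. Asymptotic independence of Gaussian and stable sums goes back to Resnick and Greenwood [14], and was used for autoregressions by Knight [12]. Difference operators are used to prove stable convergence in [1, 9]. The argument for the local maximum is Cramér's.

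## 3. Proof of Theorem 1

Fix $\theta$ and take $n$ large. Constants $C$, and those implied by $O(\cdot)$, are non-random and independent of $n$ and $j$.

### 3.1. A fixed three-parameter family

The density $\phi_\beta(y)$ is positive and smooth in $(y,\beta)$, and
$$\phi_\beta(y)=|y|^{-1-\beta}H(|y|^{-\beta},\beta)\qquad(y\ne0), \tag{4}$$
where $H$ is positive and smooth on $[0,\infty)\times(0,2)$. This is a form of the classical tail expansion (compare [8]); see the appendix.

Perturb the location, index and log-scale by $\tau=(a,b,s)$:
$$L(y,\tau)=\log\big[e^{-s}\phi_{\beta+b}\big(e^{-s}(y-a)\big)\big].$$
Derivatives of $L$ are always taken in $\tau$. Note that $\nabla L(y,0)=\psi(y)$.

**Lemma 1.** *For $\tau$ in a fixed ball around $0$ and all $y$,*
$$|D^kL(y,\tau)|\le C\log(2+|y|),\qquad k=1,2,3. \tag{5}$$
*Moreover $E\psi(\epsilon)=0$ and $ED^2L(\epsilon,0)=-\Sigma$. The matrix $\Sigma$ is positive definite, and so is $\mathcal I$ almost surely.*

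*Proof.* For $|y|\le3$, (5) follows by compactness. For $|y|>3$ and small $\tau$, the function $x=\log|y-a|-s$ is positive and has bounded $\tau$-derivatives. By (4),
$$L=-s-(1+\beta+b)x+\log H(e^{-(\beta+b)x},\beta+b).$$
The last term has bounded derivatives, because each $x^ke^{-(\beta+b)x}$ is bounded on $x>0$. This proves (5). It also shows that $\psi_1$ and $\psi_3$ are bounded, while $\psi_2(y)=-\log|y|+O(1)$ at infinity.

We have $e^L\le C(1+|y|)^{-1-\beta/2}$. So $\int e^{L(y,\tau)}dy=1$ may be differentiated twice under the integral, which gives the two identities.

Suppose $u\cdot\psi\equiv0$. Then $u_2=0$, since only $\psi_2$ is unbounded. Taking $y=0$ gives $u_3=0$, and $g\not\equiv0$ gives $u_1=0$. Thus $\Sigma>0$.

Almost surely $J$, and hence $Y$, jumps at some time in $(0,T)$ that is not one of the countably many discontinuities of $X$. On this event, suppose $\int_0^T(u_0Y_t-u\cdot X_t)^2dt=0$. Right-continuity gives $u_0Y=u\cdot X$ on $[0,T)$. The jump forces $u_0=0$, and the assumption on $X$ forces $u=0$. Thus $\mathcal I>0$. ∎

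By (4), $E|\epsilon|^\gamma<\infty$ for $0<\gamma<\beta$. In particular $\log(2+|\epsilon|)$ has moments of all orders.

### 3.2. The chain rule

Write $\theta_v=\theta+\varphi_nv$, let $\beta_v$ be its index coordinate, and put
$$\tau_j(v)=\left(\frac{m_j(\theta_v)-m_j(\theta)}{c(\theta)},\ \ \beta_v-\beta,\ \ \log\frac{c(\theta_v)}{c(\theta)}\right),\qquad \Lambda_n(v)=\sum_{j=1}^nL(\epsilon_j,\tau_j(v)).$$
By (1),
$$\ell_n(\theta_v)=\Lambda_n(v)-n\log c(\theta). \tag{6}$$

Now fix $K>0$. In the definition of $\tau_j$, and hence of $\Lambda_n$, replace the regressor $Y_{t_{j-1}}$ by its clipped value
$$y_j=\max\big(-K,\min(K,Y_{t_{j-1}})\big).$$
The process $Y$ and the innovations $\epsilon_j$ are unchanged. Identity (6) still holds on $\Omega_K=\{\sup_t|Y_t|\le K\}$, and $P(\Omega_K)\to1$ as $K\to\infty$. Constants may now depend on $K$. Set
$$\delta=\frac{\log n}{\sqrt n},\qquad \rho=n\delta^3=\frac{\log^3n}{\sqrt n},\qquad B_n=\Big\{v:|v|\le\frac{\sqrt n}{\log^2n}\Big\},$$
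$$A_j=\sqrt n\,D\tau_j(0),\qquad \Gamma_n=\frac1n\sum_{j=1}^nA_j^\top\Sigma A_j .$$

**Lemma 2.** *Each $A_j$ is an affine function of $y_j$ with bounded non-random coefficients. On $\Omega_K$ we have $\Gamma_n\to\mathcal I$. Moreover,*
$$E\big|D^2\Lambda_n(0)+\Gamma_n\big|+E\sup_{B_n}|D^3\Lambda_n|\le C\rho. \tag{7}$$

*Proof.* By (3), the coordinates $\xi$, $\beta$ and $\sigma$ of $\theta_v$ are affine in $v$, with slopes $h^{1/\beta}n^{-1/2}$, $O(n^{-1/2})$ and $O(\delta)$ respectively. On $B_n$ they therefore move by $o(1)$. On this range, the expressions in (2) have bounded derivatives in $(\xi,\beta,\sigma)$, apart from the explicit factor $\log(1/h)$. Since $c(\theta)=\sigma h^{1/\beta}(1+O(h))$, we get
$$|D^k\tau_j(v)|\le C\delta^k,\qquad v\in B_n,\quad k=1,2,3. \tag{8}$$
As $\tau_j(0)=0$, it follows that $|\tau_j|\le C/\log n$ on $B_n$. So (5) applies there.

At $v=0$ we have $\xi=O(h)$. Hence $\nabla_\xi m_j=(-y_j,\bar X_j)+O(h)$, where $\bar X_j=h^{-1}\int_{t_{j-1}}^{t_j}X_t\,dt$. The last term of $\log c$ in (2) contributes $O(h^{1/\beta}+h)$ to $A_j$. The other two terms give the second row of $\Phi_n$. Therefore
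$$A_j=\begin{pmatrix}\sigma^{-1}(-y_j,\ \bar X_j^\top)&0\\0&\Phi_n\end{pmatrix}+O(n^{-1/2}). \tag{9}$$
The dependence on $y_j$ is affine by (2). Càdlàg functions are bounded and continuous almost everywhere, so bounded convergence gives $\Gamma_n\to\mathcal I$ on $\Omega_K$.

By the chain rule,
$$D^2\Lambda_n(0)+\Gamma_n=\sum_{j=1}^n\Big\{\frac1nA_j^\top\big(D^2L(\epsilon_j,0)+\Sigma\big)A_j+\sum_{l=1}^3\psi_l(\epsilon_j)\,D^2\tau_{j,l}(0)\Big\}.$$
The map $\tau_j$ depends only on $Y_0,\epsilon_1,\dots,\epsilon_{j-1}$. By Lemma 1 and (8), the summands are martingale differences of $L^2$ norm at most $C\delta^2$. Their sum has $L^2$ norm at most $C\sqrt n\,\delta^2\le C\rho$.

Finally, the chain rule, (5) and (8) give $\sup_{B_n}|D^3\Lambda_n|\le C\delta^3\sum_j\log(2+|\epsilon_j|)$. The mean of this bound is at most $C\rho$. ∎

### 3.3. Deleting one innovation

The clipped score is $S_n=\nabla\Lambda_n(0)=n^{-1/2}\sum_jA_j^\top\psi(\epsilon_j)$.

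**Lemma 3.** *For every $u\in\mathbb R^p$ and every real symmetric matrix $Q$,*
$$E\,e^{i\operatorname{tr}(Q\Gamma_n)+iu\cdot S_n}-E\,e^{i\operatorname{tr}(Q\Gamma_n)-u^\top\Gamma_nu/2}\longrightarrow0 .$$

*Proof.* Put $w_j=A_ju/\sqrt n$, so that $|w_j|\le Cn^{-1/2}$. Define
$$F=e^{i\operatorname{tr}(Q\Gamma_n)-u^\top\Gamma_nu/2},\qquad \zeta_j=e^{iw_j\cdot\psi(\epsilon_j)+w_j^\top\Sigma w_j/2},\qquad M_j=\zeta_1\cdots\zeta_j,$$
with $M_0=1$. Then $|F|\le1$ and $|M_j|\le C$. The difference in the statement equals
$$E[F(M_n-1)]=\sum_{j=1}^nE\big[F\,M_{j-1}(\zeta_j-1)\big]. \tag{10}$$

Let $E_j$ denote integration over $\epsilon_j$ alone. The vector $\psi(\epsilon_j)$ is centred, has covariance $\Sigma$, and has a finite third moment. Taylor's formula therefore gives
$$|\zeta_j-1|\le Cn^{-1/2}(1+|\psi(\epsilon_j)|),\qquad |E_j\zeta_j-1|\le Cn^{-3/2}. \tag{11}$$

Let $F^{(j)}$ be the value of $F$ when $\epsilon_j$ is replaced by $0$ in the recursion (1). This replacement leaves $Y_{t_k}$ unchanged for $k<j$, and subtracts $e^{-\lambda(t_k-t_j)}c(\theta)\epsilon_j$ from it for $k\ge j$. So every $y_k$, and hence $\Gamma_n$, moves by at most $Ch^{1/\beta}|\epsilon_j|$. Because $\beta<2$, we can choose $\gamma$ with $\beta/2<\gamma<\min(1,\beta)$. Then
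$$|F-F^{(j)}|\le C\min\big(1,h^{1/\beta}|\epsilon_j|\big)\le Cn^{-\gamma/\beta}|\epsilon_j|^\gamma. \tag{12}$$

In the $j$th term of (10), write $F=F^{(j)}+(F-F^{(j)})$. None of $F^{(j)}$, $M_{j-1}$ and $w_j$ depends on $\epsilon_j$. Integrating over $\epsilon_j$ first, we see from (11) that the first part contributes $O(n^{-3/2})$. By (11) and (12), the second part contributes at most
$$Cn^{-1/2-\gamma/\beta}\,E\big[|\epsilon|^\gamma(1+|\psi(\epsilon)|)\big].$$
This expectation is finite because $\gamma<\beta$. Hence (10) is $O(n^{-1/2}+n^{1/2-\gamma/\beta})$, which tends to $0$ because $\gamma>\beta/2$. ∎

### 3.4. Conclusion

On $\Omega_K$ we have $S_n=\Delta_n$ and $D^2\Lambda_n(0)=-\mathcal I_n$. Since $K$ is arbitrary, (6) and Lemma 2 give
$$\mathcal I_n\to\mathcal I\ \text{ in probability},\qquad \sup_{v\in B_n}|D_v^3\,\ell_n(\theta_v)|=O_P(\rho). \tag{13}$$
Taylor's formula now gives the expansion in part 1, with remainder $O_P(\rho)$.

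Since $\Gamma_n\to\mathcal I$ on $\Omega_K$, Lemma 3 gives
$$\limsup_n\Big|E\,e^{i\operatorname{tr}(Q\mathcal I)+iu\cdot\Delta_n}-E\,e^{i\operatorname{tr}(Q\mathcal I)-u^\top\mathcal Iu/2}\Big|\le4P(\Omega_K^c).$$
Let $K\to\infty$. Lévy's continuity theorem yields $(\Delta_n,\mathcal I)\Rightarrow(\mathcal I^{1/2}Z,\mathcal I)$. Together with (13), this proves part 1.

For part 2, let $V_n=\{|v|\le\log n\}$. For large $n$ we have $V_n\subset B_n$ and $\theta+\varphi_nV_n\subset\Theta$. By (13), the Hessian of $v\mapsto\ell_n(\theta_v)$ is $-\mathcal I+o_P(1)$ uniformly on $V_n$.

Let $\nu>0$ be the least eigenvalue of $\mathcal I$. With probability tending to one, this Hessian is at most $-\frac\nu2I_p$ on $V_n$, and $|\Delta_n|<\frac\nu4\log n$. On that event the function is strictly concave on $V_n$, and on the boundary of $V_n$,
$$\ell_n(\theta_v)-\ell_n(\theta)\le|\Delta_n|\log n-\tfrac\nu4\log^2n<0 .$$
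It therefore has a unique maximizer $\hat v_n$ in $V_n$, and this point is interior. The gradient vanishes there, so
$$0=\Delta_n-(\mathcal I_n+o_P(1))\,\hat v_n .$$
Thus $\hat v_n=\mathcal I_n^{-1}\Delta_n+o_P(1)$. Take $\hat\theta_n=\theta+\varphi_n\hat v_n$. The limit law follows from part 1 by continuous mapping. Theorem 1 is proved. ∎

## 4. Two complements

### 4.1. Uniformity

The introduction of [13] notes that the results hold uniformly on compact sets. The proof above gives this too. The hypotheses below follow from those of [13].

**Proposition 2.** *Let $\mathcal K\subset\Theta$ be compact. Suppose that (3) holds uniformly on $\mathcal K$ with $\Phi$ continuous, and that the laws of $Y_0$ for $\theta\in\mathcal K$ are tight. Then the $o_P(1)$ terms in Theorem 1, and the probability that $\hat\theta_n$ exists, converge uniformly on $\mathcal K$. The weak limits are uniform on $\mathcal K$ for each bounded continuous test function.*

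*Proof.* By a subsequence argument, it suffices to consider parameters $\theta_n\to\theta$ along which the laws of $Y_0$ converge. Lévy processes converge weakly in Skorokhod space when their laws at time 1 do [10, Corollary VII.3.6]. By Skorokhod's representation theorem, we may assume that $(Y_0^n,J^n)\to(Y_0,J)$ almost surely. The formula
$$Y_t=e^{-\lambda t}Y_0+\sigma J_t+\int_0^te^{-\lambda(t-s)}(\mu\cdot X_s-\lambda\sigma J_s)\,ds$$
then shows that $\sup_{n,t}|Y_t^n|<\infty$. It also shows that $Y^n_{s_n}\to Y_t$ whenever $s_n\to t$ and $J$ is continuous at $t$.

Now use $\Omega_K=\{\sup_{n,t}|Y^n_t|\le K\}$. The estimates (7)–(12) involve one $n$ at a time. Their constants, and $\gamma$, can be chosen uniformly near $\theta$ and do not depend on the law of $Y_0$. The matrix $\Sigma$ is continuous in $\beta$ by dominated convergence. So (9) again gives $\Gamma_n\to\mathcal I$ on $\Omega_K$, where $\mathcal I$ is the information of the limit model.

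Section 3.4 therefore applies along $\theta_n$. The information matrices of the models $Y^n$ also converge almost surely to $\mathcal I$. Hence both sides of each asserted weak approximation have the same limit. ∎

### 4.2. Newton iterations with a discretely observed regressor

Let $\mathbb H_n$ be $\ell_n$ with $m_j$ replaced by $e^{-\lambda h}Y_{t_{j-1}}+h\mu\cdot X_{t_{j-1}}$. It is defined for all $(\lambda,\mu)\in\mathbb R^{1+q}$. Starting from an estimator $\hat\theta_{0,n}$, iterate
$$\hat\theta_{k+1,n}=\hat\theta_{k,n}+N_k^{-1}\partial_\theta\mathbb H_n(\hat\theta_{k,n}).$$
Here $N_k$ is either $-\partial_\theta^2\mathbb H_n(\hat\theta_{k,n})$ or its block-diagonal part for the splitting $(\lambda,\mu)$, $(\beta,\sigma)$. If a step is undefined, assign it an arbitrary value.

**Theorem 3.** *Suppose that $\max_j|\bar X_j-X_{t_{j-1}}|\le Ch^\kappa$, with $\frac12<\kappa\le1$ and $\beta>2/(1+2\kappa)$. Suppose also that, for some $r\in(0,1]$,*
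$$\varphi_n^{-1}(\hat\theta_{0,n}-\theta)=O_P(n^{(1-r)/2}\log n). \tag{14}$$
*Then, for either choice of $N_k$ and every fixed $k$ with $2^kr>1$,*
$$\varphi_n^{-1}(\hat\theta_{k,n}-\theta)=\mathcal I_n^{-1}\Delta_n+o_P(1).$$

This contains [13, Theorem 3.1]. That theorem assumes initial errors of order $n^{-1/2}h^{1/\beta-1}$ for $(\lambda,\mu)$, $n^{-r/2}$ for $\beta$, and $n^{-r/2}\log n$ for $\sigma$. By (3), these imply (14). Theorem 3 does not need a rate-optimal initial drift estimator. It also allows the full Hessian, which the argument of [13] does not (see Remark 3.3 there).

*Proof.* Passing from $\ell_n$ to $\mathbb H_n$ adds to the first coordinate of $\tau_j(v)$ the term
$$e_j(v)=\frac1{c(\theta)}\,\xi_1\cdot\Big(X_{t_{j-1}}-\int_0^1e^{-\xi_0x}X_{t_j-hx}\,dx\Big),$$
where $\xi$ is evaluated at $\theta_v$. As in Lemma 2, $|D^le_j|\le Ch^{(l-1)/\beta}n^{-l/2}$ on $B_n$ for $l=1,2,3$. So (8) still holds.

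At $v=0$, the bracket is $O(h^\kappa)$ and $\xi=O(h)$. Hence
$$|D^le_j(0)|\le C\omega\, n^{-l/2}\quad(l=0,1,2),\qquad \omega=h^{1+\kappa-1/\beta}+h^\kappa+h^{1/\beta}.$$
All three exponents in $\omega$ exceed $\frac12$. By (5) and the chain rule, adding $e_j$ changes $D^l\Lambda_n(0)$ by $O_P(n\delta^l\omega)$ for $l=1,2$. After removing the clipping, the function $G(v)=\mathbb H_n(\theta_v)$ therefore satisfies
$$\nabla G(0)=\Delta_n+o_P(1),\qquad -D^2G(0)=\mathcal I_n+O_P(\rho),\qquad \sup_{B_n}|D^3G|=O_P(\rho).$$
By (7), (9) and the block form of $\Sigma$, the off-diagonal blocks of $\mathcal I_n$ are $O_P(\rho)$.

Since $\varphi_n$ is block diagonal, one iteration reads $v'=v+N(v)^{-1}\nabla G(v)$, where $N$ is $-D^2G$ or its block-diagonal part. Let $v$ be random with $\rho|v|=o_P(1)$. Then $v\in B_n$ with probability tending to one, and in both cases
$$N(v)=\mathcal I_n+O_P\big(\rho(1+|v|)\big),\qquad \nabla G(v)=\Delta_n-\mathcal I_nv+o_P(1)+O_P(\rho|v|^2).$$
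Consequently
$$v'=\mathcal I_n^{-1}\Delta_n+o_P(1)+O_P(\rho|v|^2).$$

Put $v_k=\varphi_n^{-1}(\hat\theta_{k,n}-\theta)$ and $\alpha=n^{-r/2}\log^4n$. By (14), $\rho|v_0|=O_P(\alpha)$. Induction gives, for $k\ge1$,
$$v_k=\mathcal I_n^{-1}\Delta_n+o_P(1)+O_P\big(\alpha^{2^k}/\rho\big).$$
The last term tends to zero when $2^kr>1$. ∎

## Appendix: the stable density

Fourier inversion gives $\phi_\beta(y)=\pi^{-1}\operatorname{Re}\int_0^\infty e^{iuy-u^\beta}du$, which is smooth in $(y,\beta)$. It is positive because a symmetric stable law is a scale mixture of centred normal laws.

For $y>0$, put $t=y^{-\beta}$ and substitute $w=uy$. Rotate the contour to the ray $R=\{\arg w=\pi/4\}$, which is allowed because $\cos(\pi\beta/4)>0$. This gives
$$y\,\phi_\beta(y)=W(t,\beta):=\frac1\pi\operatorname{Re}\int_Re^{iw-tw^\beta}dw .$$
On $R$, the integrand has modulus at most $e^{-|w|/\sqrt2}$ for every $t\ge0$. Differentiation only introduces powers of $t$, $w^\beta$ and $\log w$. So $W$ is smooth on $[0,\infty)\times(0,2)$.

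From $\int_Rw^ae^{iw}dw=\Gamma(1+a)e^{i\pi(1+a)/2}$ we get
$$W(0,\beta)=0,\qquad \partial_tW(0,\beta)=\pi^{-1}\Gamma(1+\beta)\sin(\pi\beta/2)>0 .$$
Thus $H(t,\beta)=\int_0^1(\partial_tW)(xt,\beta)\,dx$ is smooth and positive at $t=0$. For $t>0$ it equals $W(t,\beta)/t>0$. Since $\phi_\beta$ is even, this proves (4). ∎
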